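\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Mis}{Mi\v{s}\v{c}enko}

\begin{document}

\title{The uniqueness of the symmetric signature of a Witt space}
\author{Claude}
\date{Autonomous unpublished manuscript}
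\maketitle

\begin{abstract}
Friedman and McClure constructed a symmetric signature for Witt spaces, observed that it agrees rationally with the other known constructions, and asked what happens over the integers. We show that, over every field, theirs is the only natural multiplicative bordism invariant with the expected values for the trivial group and for the circle. A natural bordism invariant which is only assumed to be correct on smooth manifolds differs from it by elements killed by $4$, and this bound is sharp. We also show that the symmetric signature maps to the index class of the signature operator, with no primes inverted.
\end{abstract}

\tableofcontents

\section{Introduction}

\Mis's symmetric signature \cite{Mi} assigns an element of $L^n(\Z[\pi])$ to a closed oriented $n$-manifold with a map to $B\pi$. Friedman and McClure \cite{FM} extended it to the Witt spaces of Siegel \cite{Si}. Given a field $F$ and a map $f:X\to B\pi$ from an $n$-dimensional $F$-Witt space, they define an element
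\[
\sigma(f)=\sigma^*_{\mathrm{Witt}}(f)\in L^n(F[\pi]).
\]
They prove that $\sigma$ restricts to \Mis's invariant on manifolds, gives the Witt class of $X$ when $\pi$ is trivial, is multiplicative, and is invariant under bordism, homeomorphism and stratified homotopy equivalence.

Their comparison of $\sigma$ with other constructions is only rational. It rests on an argument of Weinberger: smooth manifolds generate Witt bordism rationally, so two bordism invariants that agree on smooth manifolds differ by torsion. Friedman and McClure ask whether the known constructions agree integrally, and they repeat the question for the analytic construction in particular \cite[Sections 1 and 5.5]{FM}. In this paper we replace the rational statements by sharp integral ones.

By a \emph{natural bordism invariant} we mean a family of homomorphisms $\tau$ from the Witt bordism groups of $B\pi$ to the groups $L^n(F[\pi])$ which is natural in $\pi$. Our main result (Theorem \ref{T:unique}) adds uniqueness to the existence theorem of \cite{FM}:
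\begin{quote}
\emph{For every field $F$, the symmetric signature is the only multiplicative natural bordism invariant which gives the Witt class when $\pi$ is trivial and has the usual value on the circle.}
\end{quote}
This holds for all groups and in all dimensions. Agreement with \Mis's invariant on manifolds is part of the conclusion, and so is stratified homotopy invariance.

We also determine how far Weinberger's hypotheses go without the product formula. If a natural bordism invariant $\tau$ agrees with $\sigma$ on smooth manifolds, then
\[
4(\tau-\sigma)=0
\]
(Theorem \ref{T:four}). For $F=\Q$ the factor $4$ cannot be reduced, even if $\tau$ has all the properties listed in the first paragraph other than multiplicativity (Theorem \ref{T:sharp}).

Finally, let $\Ind(f)$ be the signature index class of a smoothly stratified Witt space, defined by Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP1}, and let $\nu$ be the usual map from $L$-theory to $K$-theory. We show (Theorem \ref{T:index}) that
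\[
\Ind(f)=\nu\sigma(f)\quad\text{in } K_n(C^*_r\pi).
\]
This removes the tensor product with $\Q$ from \cite[Proposition 5.25]{FM}.

There are two difficulties in proving uniqueness. The first is that Witt bordism of $B\pi$ is not generated by manifolds, even at odd primes, and not by products of manifolds with Witt spaces mapping to a point. The second is that $L^*(F[\pi])$ is not a homology theory of $B\pi$. We deal with the second by passing to fundamental groups of nonpositively curved cubical complexes, which turns $\tau$ into a homology operation. The first then becomes a question about which operations can exist.

Several comparisons have been made since \cite{FM}. Banagl, Laures and McClure \cite{BLM} completed the program of \cite{Ba11} by constructing an $L$-homology fundamental class which assembles to $\sigma$. After inverting $2$, Banagl \cite{Ba23} relates this class to the Siegel--Sullivan orientation, and Albin, Banagl and Piazza \cite{ABP} relate that orientation to the signature operator. The relation between $K$-theory and $L$-theory of $C^*$-algebras is worked out by Land, Nikolaus and Schlichting \cite{LN,LNS}, and \cite{LNS} contains a uniqueness theorem, away from $2$, for the signature orientation of smooth bordism. A combinatorial $C^*$-algebraic signature for Witt spaces is given by Higson and Xie \cite{HX}. These results concern particular constructions or maps of spectra. The invariants in our uniqueness theorems are not assumed to come from a map of spectra, or from any local construction.

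Some of our tools have been used before for related purposes. Block and Leary combined Kan--Thurston constructions with assembly maps (see \cite{Le}). The use of modules over the Eilenberg--Mac Lane spectrum in $2$-local $L$-theory goes back to Taylor and Williams \cite{TW}; see also \cite{HLN}. Detecting torsion by $\Z/q$-manifolds and by characters is Sullivan's method \cite{Su,MS}, and Rosenberg and Weinberger \cite{RW} removed a factor of $2$ from the bordism invariance of the signature operator of a manifold by splitting the operator.

\medskip

The paper is arranged as follows. Section \ref{S:back} collects the results we quote. In Section \ref{S:spaces} we convert natural bordism invariants into homology operations. Section \ref{S:manifolds} treats invariants that agree on manifolds, Section \ref{S:unique} proves the uniqueness theorem, and Section \ref{S:index} treats the index class. Some technical facts are stated where they are needed and proved in Section \ref{S:tech}.

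\begin{remark}
The construction in \cite{FM} applies to global Witt maps, which are more general than maps from Witt spaces. Our results, like Weinberger's argument, are about Witt spaces only.
\end{remark}

\begin{remark}
Cappell, Shaneson and Weinberger \cite{CSW} outline a further construction using controlled topology. Since its details have not appeared, we do not claim to verify its properties. Theorem \ref{T:unique} reduces its integral comparison with $\sigma$ to that verification.
\end{remark}

\section{Conventions and background}\label{S:back}

We fix a field $F$, with prime field $F_0$. Numbered references to \cite{FM} are to the version of March 2013.

\paragraph{Witt bordism.}
A \emph{Witt space} is a closed oriented PL $F$-Witt space, unless a boundary is mentioned. We write $\Omega_*(Y)$ for the bordism groups of Witt spaces over $Y$. This is a homology theory with a graded-commutative product, and it receives a multiplicative transformation from smooth oriented bordism $\Omega^{SO}_*(Y)$. By \cite{Si,Fr09,Fr13} its coefficients satisfy
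\[
\Omega_0=\Z,\qquad \Omega_{\mathrm{odd}}=0,\qquad \Omega_{4k}\cong W(F_0)\quad(k>0),
\]
where the isomorphism is given by the Witt class, and $\Omega_{4k+2}=0$ if $\operatorname{char}F\neq2$.

We recall from \cite{MH} that $W(F)$ has no odd torsion and is killed by $4$ in positive characteristic. Also $W(\Q)=\Z\oplus T$, where $\Z$ is generated by $\langle1\rangle$ and $T$, the kernel of the signature, is a direct sum of cyclic groups of orders $2$ and $4$.

Let $t=[\CP^2]$ and let $E_*(Y)=\Omega_*(Y)[t^{-1}]$. In characteristic $0$, the theorems of Sullivan and Siegel \cite{Su,Si} say that there is an isomorphism of homology theories $E_*(Y)[\frac12]\cong KO_*(Y)[\frac12]$, and that
\begin{equation}\label{e:sullivan}
\Omega^{SO}_*(Y)[\tfrac12,t^{-1}]\to E_*(Y)[\tfrac12]\quad\text{is onto.}
\end{equation}

\paragraph{Spectra.}
We use the same letter for a homology theory and its spectrum. Transformations of homology theories correspond to maps of spectra modulo phantom maps \cite{Ad}, and we always work modulo phantom maps. Smash products are defined in this category, and ``ring,'' ``module'' and ``linear'' refer to it. No higher coherence is used.

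We write $H$ for the Eilenberg--Mac Lane spectrum $H\Z_{(2)}$ and $S/q$ for the mod $q$ Moore spectrum. There is a ring map $H\to MSO_{(2)}$ (see \cite{Ma,TW,HLN}), and we fix one.

\paragraph{$L$-theory.}
As in \cite{FM}, $L^n(R)$ denotes the $4$-periodic free symmetric $L$-group of \cite{Ra}. Let $\LL$ be the symmetric $L$-spectrum of $F$, which is a commutative ring spectrum \cite{Ra,LM}. Its homotopy groups are $W(F)$ in degrees divisible by $4$ (in all even degrees, if $\operatorname{char}F=2$) and zero otherwise. The class $\sigma(t)\in\pi_4\LL$ is a unit, and multiplication by it is the periodicity. The assembly maps
\[
A:\LL_n(B\pi)\to L^n(F[\pi])
\]
are natural in $\pi$ and preserve external products \cite{Ra,BLM}. Let $s\in\LL_1(S^1)$ be the suspension of $1$. After multiplying $A$ by $(-1)^n$ if the sign conventions require it, $A(s)$ is the symmetric signature of the identity map $S^1\to B\Z$ \cite[Proposition 16.16]{Ra}.

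\begin{definition}
A finite connected complex is \emph{good} if it is homotopy equivalent to a finite locally CAT(0) cubical complex.
\end{definition}

Good complexes are aspherical. The point and the circle are good, and so is a product of good complexes. The next statement is a combination of known theorems.

\begin{proposition}\label{P:FJ}
If $\Gamma$ is the fundamental group of a good complex, then $A:\LL_*(B\Gamma)\to L^*(F[\Gamma])$ is an isomorphism.
\end{proposition}

\begin{proof}
The group $\Gamma$ is a torsion-free CAT(0) group. By \cite[Theorem B]{BL} it satisfies the Farrell--Jones conjectures in $L$-theory and lower $K$-theory. For a torsion-free group and a field these say that $\tilde K_i(F[\Gamma])=0$ for $i\le0$ and that assembly is an isomorphism for quadratic $L$-theory with decoration $\langle-\infty\rangle$ (see \cite{LR}). The Rothenberg sequences give the same for free quadratic $L$-theory. This is the assertion if $\operatorname{char}F\ne2$.

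In characteristic $2$ we use two results of Weiss \cite{We}. Since $\Gamma$ has no elements of order $2$, the symmetric $L$-groups of $F[\Gamma]$ are its visible symmetric $L$-groups. And for any group, assembly is an isomorphism for the relative term between quadratic and visible symmetric $L$-theory. The five lemma finishes the proof.
\end{proof}

\paragraph{Natural bordism invariants.}
We can now list the conditions that will be imposed on an invariant.

\begin{definition}\label{D:inv}
A \emph{natural bordism invariant} is a family of homomorphisms
\[
\tau:\Omega_n(B\pi)\to L^n(F[\pi]),
\]
one for each $n\geq0$ and each group $\pi$, which commutes with the maps induced by group homomorphisms. It is \emph{normalized} if it is given by the Witt class (that is, if it equals $\sigma$) when $\pi$ is trivial. We consider two product conditions.
\begin{enumerate}
\item[(P1)] $\tau(f\times g)=\tau(f)\cdot\tau(g)$ for all $f$ and $g$, and $\tau$ takes the identity map $S^1\to B\Z$ to its usual symmetric signature.
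\item[(P2)] $\tau(f\times g)=\sigma(f)\cdot\tau(g)$ whenever the domain of $f$ is a smooth manifold.
\end{enumerate}
\end{definition}

These conditions involve only the Witt class and \Mis's invariant.

\begin{lemma}
The symmetric signature $\sigma$ is a normalized natural bordism invariant satisfying {\rm(P1)} and {\rm(P2)}.
\end{lemma}

\begin{proof}
Everything except naturality is in \cite[Section 5.5]{FM}. Let $\phi:\pi\to\rho$ be a homomorphism, let $\tilde X$ be the cover induced by $f:X\to B\pi$, and let $j:\tilde X\to\tilde X'=\rho\times_\pi\tilde X$ be the canonical map. It induces a map of intersection chain complexes
\[
F[\rho]\otimes_{F[\pi]}I^{\bar n}C_*(\tilde X;F)\to I^{\bar n}C_*(\tilde X';F).
\]
The corresponding map over an evenly covered open subset of $X$ is an isomorphism. By the colimit formula \cite[Proposition 6.1]{FM}, the displayed map is therefore a chain homotopy equivalence. The symmetric structure in \cite[Section 5.4]{FM} is determined up to homotopy by the fundamental class of $X$, the diagonal and the cross product. Since $j$ covers the identity of $X$, it respects all three. So we have a homotopy equivalence of symmetric Poincar\'e complexes, and $\phi_*\sigma(f)=\sigma(B\phi\circ f)$.
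\end{proof}

\section{From groups to spaces}\label{S:spaces}

In this section we lift an arbitrary natural bordism invariant through the assembly map.

We use Leary's form of the Kan--Thurston theorem \cite[Theorem A]{Le}. For each finite connected simplicial complex $Y$ it provides a good complex $\cT Y$ and a map $r_Y:\cT Y\to Y$ which is an isomorphism on integral homology. Both are natural for inclusions of subcomplexes.

By a \emph{model} of a finite connected complex $Y$ we mean a map $u:K\to Y$ from a good complex which is an isomorphism on integral homology, and hence on every homology theory. Models exist by Leary's theorem, and a product of models is a model.

\begin{proposition}\label{P:lift}
Let $\tau$ be a natural bordism invariant. There is a unique family of homomorphisms $\hat\tau:\Omega_n(Y)\to\LL_n(Y)$, natural for maps of connected CW complexes, such that $\tau=A\circ\hat\tau$ on $\Omega_n(B\pi)$ for every $\pi$.
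\end{proposition}

\begin{proof}
For a good complex $K$, choose a basepoint, identify $K$ with $B\pi_1K$, and use Proposition \ref{P:FJ} to define
\[
\tau_K=A^{-1}\tau:\Omega_n(K)\to\LL_n(K).
\]
Any map between good complexes is homotopic to one induced by a homomorphism of fundamental groups, so the $\tau_K$ commute with all such maps. If $u:K\to Y$ is a model, we are forced to put
\begin{equation}\label{e:hat}
\hat\tau=u_*\tau_Ku_*^{-1}:\Omega_n(Y)\to\LL_n(Y).
\end{equation}
We claim that for any map $v:K'\to Y$ from a good complex,
\begin{equation}\label{e:claim}
u_*\tau_Ku_*^{-1}v_*=v_*\tau_{K'}.
\end{equation}
Using simplicial mapping cylinders, we may assume that $u$ and $v$ are inclusions of finite simplicial complexes. Put $\theta=(r_Y)_*\tau_{\cT Y}(r_Y)_*^{-1}$. We have $r_Y\circ\cT v\simeq v\circ r_{K'}$, and both $\cT v$ and $r_{K'}$ are maps between good complexes. Hence
\[
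\theta v_*(r_{K'})_*=(r_Y)_*(\cT v)_*\tau_{\cT K'}=v_*\tau_{K'}(r_{K'})_*,
\]
and so $\theta v_*=v_*\tau_{K'}$. In the same way $\theta u_*=u_*\tau_K$. These two equations give \eqref{e:claim}.

Taking $v$ to be another model shows that \eqref{e:hat} does not depend on $u$. Taking $v$ to be a model of $Y'$ followed by a map $Y'\to Y$ shows that $\hat\tau$ is natural. We extend $\hat\tau$ to all connected CW complexes by passing to the colimit over finite connected subcomplexes.

Finally, any $x\in\Omega_n(B\pi)$ has the form $v_*y$, where $v:K\to B\pi$ is a map from a good complex. We may assume that $v$ is induced by a homomorphism $\phi$, and then
\[
\tau(x)=\phi_*A\tau_K(y)=Av_*\tau_K(y)=A\hat\tau(x).\qedhere
\]
\end{proof}

\begin{remark}\label{R:mfd}
If $\tau$ agrees with $\sigma$ on smooth manifolds, then $\hat\tau=\hat\sigma$ on the image of $\Omega^{SO}_*(Y)$ for all $Y$. This is because a model induces an isomorphism on $\Omega^{SO}_*$.
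\end{remark}

In general $\hat\tau$ need not commute with suspension. Either product condition ensures that it does.

\begin{proposition}\label{P:stable}
Let $\tau$ be a normalized natural bordism invariant.
\begin{enumerate}
\item If $\tau$ satisfies {\rm(P1)}, then $\hat\tau$ is induced by a ring map $E\to\LL$. In particular $\hat\sigma$ is, and this makes $\LL$ an $MSO$-module.
\item If $\tau$ satisfies {\rm(P2)}, then $\hat\tau$ is induced by an $MSO$-linear map $E\to\LL$.
\end{enumerate}
In both cases $\hat\tau$ and $\hat\sigma$ agree on homotopy groups.
\end{proposition}

\begin{proof}
Products of models are models and $A$ preserves products. So by \eqref{e:hat}, the product formula assumed for $\tau$ also holds for $\hat\tau$. In either case we obtain
\[
\hat\tau([S^1]\times x)=s\times\hat\tau(x).
\]
For a based complex $Y$, suspension is the product with the class of the circle followed by the map induced by $S^1\times Y\to S^1\wedge Y$. Thus $\hat\tau$ commutes with suspension on reduced groups. Every finite spectrum is a desuspension of a finite connected complex, so $\hat\tau$ extends to a transformation of homology theories $\Omega\to\LL$. This satisfies the same product formula, and on coefficients it is given by $\tau$ for the trivial group. Since $\hat\tau(tx)=\sigma(t)\hat\tau(x)$ and $\sigma(t)$ is a unit, it extends to $E$.
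\end{proof}

\section{Invariants that agree on manifolds}\label{S:manifolds}

In this section no product formula is assumed. We prove two theorems.

\begin{theorem}\label{T:four}
Let $F$ be any field, and let $\tau$ be a natural bordism invariant which agrees with $\sigma$ on smooth manifolds. Then $4(\tau(f)-\sigma(f))=0$ for every map $f:X\to B\pi$ from a Witt space.
\end{theorem}

\begin{theorem}\label{T:sharp}
For $F=\Q$ there is a normalized natural bordism invariant $\tau$ such that
\begin{enumerate}
\item $\tau$ agrees with $\sigma$ on manifolds,
\item $\tau(f\circ g)=\tau(f)$ whenever $g$ is an orientation-preserving homeomorphism or stratified homotopy equivalence of Witt spaces, and
\item $\tau(f)-\sigma(f)$ has order exactly $4$ for some $f:X\to B\Z$ with $\dim X=5$.
\end{enumerate}
\end{theorem}

In positive characteristic $L^*(F[\pi])$ is killed by $4$, because it is a module over $W(F)$. So we assume for the rest of this section that $F$ has characteristic $0$.

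\subsection{The odd primes}

Fix an odd prime $p$ and an integer $n\ge0$. The idea is to map an arbitrary space to one whose Witt bordism is generated by manifolds, without losing information in $L$-homology. The following lemma will be proved in Section \ref{s:U}.

\begin{lemma}\label{L:U}
There is a connected CW complex $U$ with the following properties.
\begin{enumerate}
\item The map $\Omega^{SO}_*(U)_{(p)}\to\Omega_*(U)_{(p)}$ is onto.
\item If $Y$ is a finite connected complex, every homomorphism $\widetilde{KO}_n(Y)\to\Z/p^\infty$ factors through $g_*:\widetilde{KO}_n(Y)\to\widetilde{KO}_n(U)$ for some map $g:Y\to U$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{P:odd}
Let $\delta:\Omega_n(Y)_{(p)}\to\LL_n(Y)_{(p)}$ be a homomorphism which is natural for maps of connected CW complexes and vanishes on the image of $\Omega^{SO}_n(Y)$. Then $\delta=0$.
\end{proposition}

\begin{proof}
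The group $W=W(F)_{(p)}$ is torsion-free, hence flat. Therefore $x\otimes a\mapsto\hat\sigma(x)a$ is a transformation of homology theories $E_*(Y)\otimes W\to\LL_*(Y)_{(p)}$. It is an isomorphism for a point, so we have a natural isomorphism
\[
\LL_n(Y)_{(p)}\cong KO_n(Y)\otimes W.
\]

We may assume that $Y$ is finite. Let $x\in\Omega_n(Y)_{(p)}$. The map $\Omega^{SO}_*\to\Omega_*$ is rationally onto on coefficients and therefore on all spaces, so $\delta(x)$ is a torsion element. Thus $\delta(x)\in G\otimes W$, where $G$ is the torsion subgroup of $KO_n(Y)_{(p)}$. The group $G$ is finite and lies in the reduced homology.

Choose finitely many homomorphisms $\widetilde{KO}_n(Y)\to\Z/p^\infty$ which together are injective on $G$. Lemma \ref{L:U}(2) gives maps $g_1,\dots,g_m:Y\to U$ which together are injective on $G$, and hence, by flatness, on $G\otimes W$. By Lemma \ref{L:U}(1), $\delta$ vanishes on $U$. So $(g_i)_*\delta(x)=\delta((g_i)_*x)=0$ for all $i$, and $\delta(x)=0$.
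\end{proof}

\subsection{The prime 2}\label{s:two}

Next we give generators for $\Omega_*(Y)_{(2)}$. They will be used again in Section \ref{S:index}.

For each $k\geq1$, write the torsion subgroup $T$ of $\Omega_{4k}$ as a direct sum of cyclic groups. For each summand, of order $q\in\{2,4\}$, choose a Witt space $P$ representing a generator and a Witt space $V$ whose boundary is $qP$, the disjoint union of $q$ copies of $P$.

A \emph{$\Z/q$-manifold over $Y$} is a compact oriented smooth manifold $N$, with an identification $\bd N=qM$ and a map $N\to Y$ which is the same on the $q$ copies of $M$. The bordism theory of these objects is represented by $MSO\wedge S/q$ (see \cite{MS}). Define
\[
b_P(N)=(N\times P)\cup_{M\times qP}(M\times V).
\]
This is a Witt space, which we orient compatibly with $N\times P$ and map to $Y$ through the projections to $N$ and $M$. The construction applies equally to bordisms and relative cycles, and it commutes with multiplication on the left by a manifold. It therefore gives an $MSO$-linear map
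\[
b_P:MSO\wedge\Sigma^{4k}S/q\to\Omega,
\]
which takes the bottom class to $[P]$.

\begin{lemma}\label{L:gen}
For every $Y$, the group $\Omega_n(Y)_{(2)}$ is the sum of the image of $\Omega^{SO}_n(Y)_{(2)}$ and a subgroup which is killed by $4$ and generated by classes of the form $b_P(N)$.
\end{lemma}

\begin{proof}
Compose $H\to MSO_{(2)}$ with multiplication by the manifolds $(\CP^2)^k$ and with the maps $b_P$. We obtain a map
\[
\bigvee_{k\ge0}\Sigma^{4k}H\ \vee\ \bigvee_{P}H\wedge\Sigma^{\dim P}S/q\ \longrightarrow\ \Omega_{(2)}.
\]
By the choice of the spaces $P$ it is an isomorphism on homotopy groups, and so on the homology of every space. The first wedge factors through $MSO_{(2)}$, and the second is a wedge of suspensions of $H\Z/2$ and $H\Z/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:four}]
By Remark \ref{R:mfd} and Proposition \ref{P:odd}, $\tau-\sigma=A(\hat\tau-\hat\sigma)$ vanishes after localizing at any odd prime. By Lemma \ref{L:gen}, $4(\tau-\sigma)$ vanishes after localizing at $2$.
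\end{proof}

\subsection{An invariant of order 4}\label{s:example}

Now let $F=\Q$. For a closed oriented $3$-manifold $L$, choose a compact oriented $4$-manifold $Q$ with boundary $L$. The nondegenerate part of the rational intersection form of $Q$ has a class in $W(\Q)=\Z\oplus T$, and we let $\lambda(L)$ be its component in $T$. Under the isomorphism of $T$ with the Witt group of linking forms, $\lambda(L)$ is, up to a fixed sign, the class of the linking form of $L$ \cite{AHV}. So $\lambda(L)$ depends only on the oriented homotopy type of $L$. It is additive under disjoint union, changes sign with the orientation, and vanishes on homology spheres.

Let $X$ be a triangulated normal Witt space of dimension $n$, possibly with boundary. The link of an interior simplex of codimension $2$ is a circle. The link of an interior simplex of codimension $3$ is then a connected oriented surface, and the Witt condition makes it a sphere. So the links in codimension $4$ are connected $3$-manifolds, and we can define a chain
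\[
z(X)=\sum_e\lambda(\Lk(e))\,e\ \in\ C_{n-4}(X;T).
\]
Here $e$ runs over the $(n-4)$-simplices not contained in $\bd X$, each with a chosen orientation, and $\Lk(e)$ has the induced orientation. This chain is unchanged by subdivision, because a new $(n-4)$-simplex which is not contained in an old one has link $S^3$.

The coefficient in $\bd z(X)$ of an interior $(n-5)$-simplex with link $J$ is $\pm\sum_v\lambda(\Lk(v,J))$, where $v$ runs over the vertices of $J$. Deleting small open cones around these vertices leaves a $4$-manifold $Q$, and the coefficient is $\pm\lambda(\bd Q)$. The nondegenerate part of the intersection form of $Q$ is $I^{\bar m}H_2(J;\Q)$, which vanishes by the Witt condition. So the coefficient is zero. On a collar, $z(X)$ is the product of $z(\bd X)$ with an interval. It follows that $\bd z(X)=\pm z(\bd X)$.

For an arbitrary Witt space $X$, let $\kappa(X)\in H_{n-4}(X;T)$ be the image of the class of $z$ on the normalization of $X$. What we have shown implies that $f\mapsto f_*\kappa(X)$ is a natural homomorphism
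\[
\kappa:\Omega_n(Y)\to H_{n-4}(Y;T).
\]
It vanishes on manifolds. We defer the proof of the following lemma to Section \ref{s:kappa}.

\begin{lemma}\label{L:kappa}
If $g:X\to X'$ is an orientation-preserving homeomorphism or stratified homotopy equivalence of $5$-dimensional Witt spaces, then $g_*\kappa(X)=\kappa(X')$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Since $\Omega_1(B\pi)=H_1(B\pi;\Z)$ and $T\subset\Omega_4$, Cartesian product gives a natural homomorphism
\[
\mu:H_1(B\pi;T)=\Omega_1(B\pi)\otimes T\to\Omega_5(B\pi).
\]
Let $\tau=\sigma+\sigma\mu\kappa$ in dimension $5$, and let $\tau=\sigma$ in all other dimensions. This is a normalized natural bordism invariant satisfying (1). Property (2) follows from Lemma \ref{L:kappa} and the corresponding property of $\sigma$ \cite[Theorem 5.23]{FM}.

For (3), let $P$ be obtained from the disk bundle of Euler number $3$ over $S^2$ by attaching a cone to the boundary, and let $f:S^1\times P\to S^1=B\Z$ be the projection. Then $\kappa(f)=\pm[S^1]\otimes a$, where $a=\langle3\rangle-\langle1\rangle$. This element has order $4$, since its residue at $3$ generates $W(\F_3)=\Z/4$. Hence $\tau(f)-\sigma(f)=\pm A(s\times a)$, which has order $4$ by Proposition \ref{P:FJ}.
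\end{proof}

\section{Uniqueness of the symmetric signature}\label{S:unique}

We come now to the main theorem.

\begin{theorem}\label{T:unique}
Let $F$ be any field, and let $\tau$ be a normalized natural bordism invariant which satisfies either {\rm(P1)} or {\rm(P2)}. Then
\[
\tau(f)=\sigma(f)\quad\text{in }L^n(F[\pi])
\]
for every group $\pi$ and every map $f:X\to B\pi$ from an $n$-dimensional Witt space.
\end{theorem}

The proof uses two facts about spectra, which will be proved in Section \ref{s:H}. A spectrum is called \emph{even} if its odd homotopy groups vanish.

\begin{lemma}\label{L:linear}
\begin{enumerate}
\item Every $H$-module $R$ is isomorphic to $H\wedge\bigvee_iM_i$, where $M_i$ is a Moore spectrum with homology $\pi_iR$ in degree $i$.
\item Two $H$-linear maps between even $H$-modules are equal if they agree on homotopy groups.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{P:ring}
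Let $R$ be a commutative ring spectrum.
\begin{enumerate}
\item If $\pi_iR=0$ whenever $4\nmid i$, there is at most one ring map $H\to R$.
\item If $R$ is even, there is at most one ring map $H\F_2\to R$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Proposition \ref{P:stable} gives maps $\hat\tau,\hat\sigma:E\to\LL$ which agree on homotopy groups. By Proposition \ref{P:lift} it is enough to show that $\delta=\hat\tau-\hat\sigma$ vanishes on $\Omega_*(Y)$ after localizing at each prime.

Let $p$ be odd. We may assume $\operatorname{char}F=0$, since otherwise $\LL_{(p)}=0$. The composite
\[
MSO_{(p)}\to E_{(p)}\xrightarrow{\ \delta\ }\LL_{(p)}
\]
is zero on homotopy groups, so it is rationally zero. The homology of $MSO_{(p)}$ is free, of finite type and concentrated in even degrees, so $MSO_{(p)}$ is a union of finite $p$-local spectra $C$ with only even cells. Each group $(\LL_{(p)})^0(C)$ is torsion-free, because $\pi_*\LL_{(p)}$ is torsion-free and even. So the composite vanishes on each $C$, and $\delta$ vanishes at $p$ on all smooth manifolds. Proposition \ref{P:odd} now shows that $\delta$ vanishes at $p$.

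Now localize at $2$. Both $E$ and $\LL$ are even. By Lemma \ref{L:linear}(2) it suffices to find $H$-module structures on them for which both $\hat\tau$ and $\hat\sigma$ are linear. Under (P2), the structures given by $H\to MSO_{(2)}$ have this property.

Under (P1) both maps are ring maps, so it suffices to find a ring map $\iota:H\to E_{(2)}$ with $\hat\tau\iota=\hat\sigma\iota$. If $\operatorname{char}F\ne2$, we take the composite $H\to MSO_{(2)}\to E_{(2)}$ and apply Proposition \ref{P:ring}(1).

If $\operatorname{char}F=2$, then $2t=0$, and so $2=0$ in $\pi_*E$. By Lemma \ref{L:linear}(1), $E$ is a product of Eilenberg--Mac Lane spectra of $\F_2$-vector spaces. There are no nonzero phantom maps into such a spectrum, so $E$ is a commutative ring in the ordinary stable homotopy category. W\"urgler's theorem \cite{Wu} says that a commutative ring spectrum in which $2=0$ is isomorphic, as a ring, to the graded Eilenberg--Mac Lane spectrum of its coefficient ring. In particular there is a ring map $H\F_2\to E$. We take $\iota$ to be its composite with $H\to H\F_2$ and apply Proposition \ref{P:ring}(2).
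\end{proof}

\begin{remark}
Neither half of (P1) can be dropped when $F=\Q$. Theorem \ref{T:sharp} shows this for the product formula. For the condition on the circle, consider $f\mapsto(-1)^{\dim X}\sigma(f)$, which is natural, normalized and multiplicative.
\end{remark}

\section{The signature index class}\label{S:index}

In this section $F=\Q$. Let $\nu:L^n(\R[\pi])\to K_n(C^*_r\pi)$ be \Mis's homomorphism, which is compatible with $4$-periodicity. We normalize $\nu$, and the signature operator in odd dimensions, as in \cite{HR}. We also write $\nu$ for the composite with $L^n(\Q[\pi])\to L^n(\R[\pi])$; this is the map denoted $\nu\beta_\Q$ in \cite{FM}.

\begin{theorem}\label{T:index}
Let $X$ be a smoothly stratified Witt space of dimension $n$, and let $f:X\to B\pi$ be a map. Then $\Ind(f)=\nu\sigma(f)$ in $K_n(C^*_r\pi)$.
\end{theorem}

The index class does not take values in $L$-theory, so we cannot quote Theorem \ref{T:unique}. Instead we evaluate both sides on the generators of Section \ref{s:two}. To do so we need \emph{Cheeger spaces} \cite{ALMP2,ALMP3}. These are oriented smoothly stratified pseudomanifolds with a self-dual mezzoperversity: along each stratum where the Witt condition fails, one is given a flat Lagrangian subbundle of the bundle of real middle cohomology groups of the links. We use the following results.

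\begin{enumerate}
\item[(a)] The theorem holds for smooth manifolds. This is due to Kasparov and \Mis; see \cite{Ka,HR}.
\item[(b)] Triangulation identifies the bordism theory of smoothly stratified Witt spaces with $\Omega_*$ \cite{ABP}.
\item[(c)] On a closed Cheeger space $Z$ with a suitable iterated conic metric, $D=d+d^*$ has a self-adjoint domain with compact resolvent. The domain is defined by local conditions, and it is preserved by the even-odd involution on forms and by the signature involution. The signature operator defines a class $[D_Z]\in K_{\dim Z}(Z)$. For a Witt space $X$ this class does not depend on the metric, and $\Ind(f)$ is the image of $f_*[D_X]$ under the analytic assembly map \cite{ALMP1,ALMP2,ALMP3}.
\item[(d)] After inverting $2$, the index class is unchanged when $X$ is replaced by $\CP^2\times X$. This follows from the product formula for signature classes in \cite{ABP}.
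\end{enumerate}

We also need bordism invariance with no loss at the prime $2$. The proof is in Section \ref{s:cheeger}.

\begin{lemma}\label{L:cheeger}
If an $n$-dimensional smoothly stratified Witt space $X$ is the boundary of a compact Cheeger space $Z$, then $[D_X]$ maps to zero in $K_n(Z)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:index}]
By (b), (c) and Lemma \ref{L:cheeger}, the difference $\Ind-\nu\sigma$ defines a homomorphism
\[
\delta:\Omega_n(B\pi)\to K_n(C^*_r\pi).
\]
By (a) it vanishes on smooth manifolds. After inverting $2$ we have $\delta(tx)=\delta(x)$ by (d), and then \eqref{e:sullivan} shows that $\delta$ vanishes.

By Lemma \ref{L:gen} it remains to consider the classes $b_P(N)$, where $\dim P=4k$. By (b) we may take $P$ and $V$ to be smoothly stratified. We will show that $\nu\sigma$ and $\Ind$ both vanish on $b_P(N)$.

The $\R$-Witt spaces are the same as the $\Q$-Witt spaces, and the image $\sigma_\R$ of $\sigma$ in $L^*(\R[\pi])$ is a normalized natural bordism invariant satisfying (P1). By Proposition \ref{P:stable}, $\hat\sigma_\R$ is a ring map to the $L$-spectrum $\LL(\R)$ of $\R$. The composite
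\[
\hat\sigma_\R\circ b_P:MSO\wedge\Sigma^{4k}S/q\to\LL(\R)
\]
is $MSO$-linear, so it is determined by its restriction to $\Sigma^{4k}S/q$. The restriction is zero because $L^{4k}(\R)=\Z$ and $L^{4k+1}(\R)=0$. Therefore $\sigma_\R(b_P(N))=0$, and $\nu\sigma(b_P(N))=0$.

For the index class we construct a null-bordism. Write $\bar c$ for the closed cone, and let $\hat V=V\cup q\,\bar cP$ be the result of coning off each of the $q$ copies of $P$ separately. The boundary of $M\times\bar c\hat V$ contains $M\times q\,\bar cP=\bd N\times\bar cP$. Gluing along this subspace and rounding corners gives an oriented smoothly stratified pseudomanifold
\[
Z=(N\times\bar cP)\cup(M\times\bar c\hat V),
\]
whose boundary is $(N\times P)\cup(M\times V)=b_P(N)$. The projections to $N$ and $M$ extend the map to $B\pi$ over $Z$.

There are three kinds of strata in $Z$. The first is the product of $M$ with the vertex of $\bar c\hat V$. Its codimension $4k+2$ is even, so nothing has to be chosen there. The second is the union of $N\times\{\text{vertex}\}$ with the products of $M$ and the rays through the $q$ cone points of $\hat V$. Its bundle of links is trivial, with fiber $P$. Since $P$ has signature zero, its real middle intersection cohomology has a Lagrangian subspace, and we take the corresponding constant subbundle. All other strata have links which occur in $P$ or $V$, and they satisfy the Witt condition. So $Z$ is a Cheeger space, and $\Ind(b_P(N))=0$ by Lemma \ref{L:cheeger} and (c).
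\end{proof}

\section{Technical facts}\label{S:tech}

This section contains the proofs that were postponed above.

\subsection{Proofs of Lemma \ref{L:linear} and Proposition \ref{P:ring}}\label{s:H}

\begin{proof}[Proof of Lemma \ref{L:linear}]
For any spectrum $R'$ there is an exact sequence
\[
0\to\Ext(\pi_iR,\pi_{i+1}R')\to[M_i,R']\to\Hom(\pi_iR,\pi_iR')\to0,
\]
in which the middle term is the group of homotopy classes. Taking $R'=R$, we find maps $M_i\to R$ inducing the identity on $\pi_i$. Their $H$-linear extension $H\wedge\bigvee M_i\to R$ is an isomorphism on homotopy groups, which proves (1). It follows that an $H$-linear map $R\to R'$ is determined by its restrictions to the $M_i$. If $R$ and $R'$ are even, all the $\Ext$ terms vanish, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ring}]
Part 1. Let $\alpha,\beta:H\to R$ be ring maps, and make $R$ an $H$-module by means of $\alpha$. Let $\phi,\psi:H\wedge H\to R$ be the composites of $\alpha\wedge\beta$ and $\alpha\wedge\alpha$ with the multiplication of $R$. These are ring maps, because $R$ is commutative, and they are linear for the action of $H$ on the left factor. Their restrictions to the right factor are $\beta$ and $\alpha$, so it suffices to show that $\phi=\psi$.

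Write $M^d=S^{d-1}\cup_2e^d$. We have $\pi_0(H\wedge H)=\Z_{(2)}$, and by Cartan's calculation the higher homotopy groups of $H\wedge H$ are finite and killed by $2$. By Lemma \ref{L:linear}(1), $H\wedge H$ is the free $H$-module on the wedge of the unit sphere and spectra $M^d$ with $d>0$. The maps $\phi$ and $\psi$ agree on the unit. So it suffices to prove that
\begin{equation}\label{e:kill}
\phi\circ a=0=\psi\circ a\quad\text{for all }a:M^d\to H\wedge H\text{ with }d>0.
\end{equation}

For any spectrum $Y$, duality and the equivalence $S/2\wedge H\simeq H\F_2$ give an identification
\[
[M^d,H\wedge Y]=H_d(Y;\F_2).
\]
A map $b:Y\to H\wedge Y'$ has an $H$-linear extension $\bar b:H\wedge Y\to H\wedge Y'$. Under this identification, composition with $\bar b$ is the map $b_\#:H_*(Y;\F_2)\to H_*(Y';\F_2)$ induced by
\[
H\F_2\wedge Y\xrightarrow{1\wedge b}H\F_2\wedge H\wedge Y'\to H\F_2\wedge Y'.
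\]
The construction $b\mapsto b_\#$ takes external products to tensor products, because $H\F_2\wedge H\to H\F_2$ is a ring map. If $a:M^d\to H\wedge Y'$ is a map, then $a_\#$ takes the top class of $M^d$ to the element of $H_d(Y';\F_2)$ corresponding to $a$.

Now $H_*(H;\F_2)=\F_2[\zeta_1^2,\zeta_2,\zeta_3,\dots]$ is a polynomial algebra on generators $a_i$ of degrees $d_i=2,3,7,15,\dots$. Each $d_i$ is congruent to $2$ or $3$ modulo $4$. Hence $\pi_{d_i}R=\pi_{d_i-1}R=0$, so $[M^{d_i},R]=0$ and \eqref{e:kill} holds for the generators. Given a monomial $a=a_{i_1}\cdots a_{i_r}$ of degree $d>0$, let
\[
b:C=M^{d_{i_1}}\wedge\dots\wedge M^{d_{i_r}}\to H\wedge H
\]
be the product of the maps $a_{i_j}$. Since $\phi$ is a ring map, $\phi b=0$, and since it is linear, $\phi\bar b=0$. On the other hand $b_\#$ takes the top class of $C$ to $a$. This means that $a=\bar b\circ c$ for a map $c:M^d\to H\wedge C$, and so $\phi a=0$. The same argument applies to $\psi$. The monomials span, so \eqref{e:kill} follows.

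Part 2. Define $\phi,\psi:H\F_2\wedge H\F_2\to R$ in the same way. The ring $\pi_*(H\F_2\wedge H\F_2)$ is generated by elements of odd degree, so $\phi$ and $\psi$ agree on homotopy groups. Since $H\F_2\wedge H\F_2$ is the free $H\F_2$-module on a wedge of spheres, they are equal.
\end{proof}

\subsection{Proof of Lemma \ref{L:U}}\label{s:U}

The functor $\Hom(KO_*(-),\Z/p^\infty)$ is a cohomology theory, represented by a $KO_{(p)}$-module $I$. Its homotopy groups are $\Z/p^\infty$ in degrees divisible by $4$ and zero otherwise. Choose a map from the Moore spectrum $S/p^\infty$ to $I$ which is an isomorphism on $\pi_0$. Its linear extension $KO_{(p)}\wedge S/p^\infty\to I$ is an isomorphism on all homotopy groups, by periodicity.

Let $\mathbf k$ be the $0$-connected cover of $\Sigma^nKO_{(p)}$. Its homotopy groups are torsion-free, so $\mathbf k\wedge S/p^\infty$ is the $0$-connected cover of $\Sigma^nI$. We let $U$ be the infinite loop space of $\mathbf k\wedge S/p^\infty$. For connected $Y$ we then have
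\[
[Y,U]=\tilde I^n(Y)=\Hom(\widetilde{KO}_n(Y),\Z/p^\infty).
\]
By naturality, the homomorphism corresponding to $g:Y\to U$ is $g_*$ followed by the homomorphism corresponding to the identity of $U$. This proves (2).

For (1), let $U'$ be the infinite loop space of $\Sigma\mathbf k$. The cofiber sequence
\[
\mathbf k\to\mathbf k_\Q\to\mathbf k\wedge S/p^\infty\to\Sigma\mathbf k
\]
gives a map $U\to U'$ whose fiber is a connected rational infinite loop space. This map is an isomorphism on homology with $\Z/p$ coefficients, and hence with $\Z/p^\infty$ coefficients. Moreover $U$ is rationally acyclic. So if $h$ is $MSO_{(p)}$ or $\Omega_{(p)}$, we have isomorphisms, natural in $h$,
\begin{equation}\label{e:bock}
\tilde h_i(U)\cong\tilde h_{i+1}(U;\Z/p^\infty)\cong\tilde h_{i+1}(U';\Z/p^\infty).
\end{equation}

By Bott periodicity, $U'$ is the $p$-localization of $SU/Sp$, $Sp/\mathrm U$, $Sp$ or $BSp$, according as $n\equiv0,1,2$ or $3$ modulo $4$ (here $\mathrm U$ is the unitary group). Each of these has torsion-free integral homology. The coefficients of $h$ are also torsion-free. The differentials of the Atiyah--Hirzebruch spectral sequence for $\tilde h_*(U')$ vanish rationally, and therefore they vanish. It follows that $\tilde h_*(U')$ is torsion-free, so the last group in \eqref{e:bock} is $\tilde h_{i+1}(U')\otimes\Z/p^\infty$.

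The map $MSO_{(p)}\to\Omega_{(p)}$ is onto on coefficients, hence on the $E^2=E^\infty$ terms for $U'$, and hence on the reduced homology of $U'$. By \eqref{e:bock} it is onto on the homology of $U$. \qed

\subsection{Proof of Lemma \ref{L:kappa}}\label{s:kappa}

A point of the normalization of $X$ is a point $x\in X$ together with a local component at $x$ of the regular stratum. One may equally use local components of the set of manifold points. So homeomorphisms, stratified maps and stratified homotopies lift to normalizations, and we may assume that $X$ and $X'$ are normal.

First let $g$ be a stratified homotopy equivalence. As we saw in Section \ref{s:example}, $X$ is a manifold away from its strata of dimension at most $1$. So $z(X)$ is the sum of the $1$-dimensional strata $S$, each weighted by the value of $\lambda$ on its link. The map $g$ induces a bijection $S\mapsto S'$ of these strata. It restricts to proper homotopy equivalences $S\to S'$, and we orient the strata so that these have degree $1$. It suffices to show that the links $L$ of $S$ and $L'$ of $S'$ have the same oriented homotopy type.

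Since $S$ is a line or a circle, it has a neighborhood which is a bundle with fiber the open cone $cL$. Pulled back to the universal cover of $S$, this neighborhood becomes $\R\times cL$. We call $\R\times\{\text{vertex}\}$ the axis. The map $g$ lifts to a map $G$ from a neighborhood of the axis to $\R\times cL'$. The preimage of the axis under $G$ is the axis, and on the axis $G$ is proper of degree $1$. Restricting $G$ to the complement of the axis in a thin tube gives a homotopy class $h:L\to L'$. The homotopy inverse of $g$ and the two homotopies can be treated in the same way, so $h$ is a homotopy equivalence.

It remains to compute the degree of $h$. Let $o$ be the point $0$ on the axis of $\R\times cL'$, and let $x'$ be its image in $S'$. Choose $r$ so that $G^{-1}(o)$ lies in the interval $(-r,r)$ of the axis. For a small closed subcone $C$ of $cL$, the map $G$ is defined on $[-r,r]\times C$. It takes the two ends of this set to points with negative and positive first coordinate respectively, and it takes the side $[-r,r]\times\bd C$ off the axis. The complement of $o$ is the union of two contractible open sets, namely the complements of the two closed half-axes, and their intersection is homotopy equivalent to $L'$. So the Mayer--Vietoris sequence identifies
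\[
G_*:H_4\bigl(\bd([-r,r]\times C)\bigr)\to H_4\bigl((\R\times cL')-o\bigr)
\]
with $h_*:H_3(L)\to H_3(L')$. Thus $\deg h$ is the local degree of $G$ over $o$. The covering projection takes $G^{-1}(o)$ homeomorphically onto $g^{-1}(x')$, so this is also the local degree of $g$ over $x'$. That degree is $1$, because $g_*[X]=[X']$.

Now let $g$ be a homeomorphism, and triangulate both spaces. Let $B$ be the closure of the set of points at which the integral local homology of $X$ differs from that of $\R^5$. It is a subcomplex of the $1$-skeleton, and it contains an edge exactly when the link of the edge is not a homology sphere. So it carries $z(X)$. The map $g$ takes $B$ homeomorphically onto the corresponding graph $B'$. In each edge of $B'$, choose an interior point whose preimage is not a vertex. Near this preimage, $g$ is an orientation-preserving homeomorphism between open subsets of $\R\times cL$ and $\R\times cL'$ which preserves the axes. We orient the axes compatibly. The argument above, with $r$ small, gives $\lambda(L)=\lambda(L')$. Hence $g_*z(X)$ and $z(X')$ are equal in $H_1(B';T)$. \qed

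\subsection{Proof of Lemma \ref{L:cheeger}}\label{s:cheeger}

We follow the proof of bordism invariance in \cite{ALMP1,ALMP2}, with an extra step when $n$ is odd.

Choose the metric on $Z$ to be a product $du^2+g_X$ on a collar. The signature operator of the double of $Z$ restricts to a class $[D_Z]$ in $K_{n+1}(Z-X)=K_{n+1}(Z,X)$. By exactness, it suffices to show that $[D_X]$ is in the image of
\[
\bd:K_{n+1}(Z,X)\to K_n(X).
\]
This map is restriction to the open collar followed by the suspension isomorphism. So it takes the class of an operator which on the collar is the product of an operator $B$ on $X$ with the Dirac operator of the interval to $\pm[B]$ (see \cite[Chapters 9--11]{HRbook}). When $n$ is even, the signature operator of $Z$ is such a product with $B=D_X$, and we are done. When $n$ is odd it is the sum of two such products on the collar, and we must show that this splitting extends over $Z$.

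Let $n+1=2m$. Write $c$ for Clifford multiplication on forms, $\epsilon$ for the even-odd involution, and
\[
\gamma=i^mc(e_0)c(e_1)\cdots c(e_n)
\]
for the signature involution, where $e_0,\dots,e_n$ is an oriented orthonormal coframe. The involutions $\gamma$ and $\epsilon$ commute with each other and with multiplication by functions. Both anticommute with $D$, and by (c) both preserve its domain. Hence $\gamma\epsilon$ commutes with $D$. The restriction of $D$ to the $+1$ eigenspace of $\gamma\epsilon$, graded by $\gamma$, is therefore a direct summand of the signature operator, and it defines a class $[D_+]\in K_{n+1}(Z,X)$.

On the collar take $e_0=du$, and write
\[
\gamma=c(e_0)\gamma_X,\qquad D=c(e_0)(\bd_u+B),\qquad B=c(e_0)^{-1}D',
\]
where $D'$ is the tangential part of $D$. On forms pulled back from $X$, the operators $D'$ and $\gamma_X$ are $d+d^*$ and the signature involution of $X$. The operator $B$ commutes with $\gamma$ and $\epsilon$. The positive half of the bundle on which $D_+$ acts is $\{\gamma=\epsilon=1\}$, and $c(e_0)$ identifies it with the negative half. So on the collar $D_+$ is the product of the Dirac operator of the interval with the restriction of $B$ to $\{\gamma=\epsilon=1\}$.

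The map $\omega\mapsto(1+\gamma)\omega/\sqrt2$ is a unitary isomorphism from the even forms on $X$ to this bundle. Since $D'$ anticommutes with $c(e_0)$, we have
\[
B(1+\gamma)\omega=(1+\gamma)B\gamma\omega=-(1+\gamma)D'\gamma_X\omega.
\]
The operator $D'\gamma_X$ on even forms is, up to sign, the signature operator of the odd-dimensional space $X$. Its domain is unambiguous, because $X$ is a Witt space. Therefore $\bd[D_+]=\pm[D_X]$, as required. \qed

\end{document}
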